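\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Sharp asymptotics for random arrangements]{Sharp asymptotics for the Betti numbers of random hypersurface arrangements}
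\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to factors depending only on $n$, the expected Betti numbers $b_0,\dots,b_{n-1}$ of the complement of $s$ independent Kostlan hypersurfaces in $\RP^n$, for every $s$ and all degrees. When no degree dominates we give asymptotics with explicit constants, and otherwise we prove that limiting constants exist. For equal degrees $d\ge2$ and $1\le k\le n-1$, the expected $k$-th Betti number has order $s^{n-k-2}d^{n/2}$, and we compute the expected number of cells up to $o(s^{n-3}d^{n/2})$, uniformly in $d$. This sharpens the main theorem of Basu, Lerario and Natarajan, and proves their conjecture that a random cell has the homology of a point. For a union of $s$ random quadrics, their bound $o(s)$ on the expected number of connected components becomes $1+(c_n+o(1))/s$, with an explicit $c_n>0$.
\end{abstract}

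\maketitle

\section{Introduction}

A finite family of real algebraic hypersurfaces cuts the ambient space into pieces. A basic problem of discrete and real algebraic geometry is to count these pieces and to bound their topology. For $s$ hypersurfaces of degree at most $d$ in dimension $n$, the $k$-th Betti number of the complement is at most $s^{n-k}O(d)^n$ \cite{BPR}. Basu, Lerario and Natarajan \cite{BLN} asked what happens on average, in the following model.

A \emph{Kostlan polynomial} of degree $d$ is a form in $x_0,\dots,x_n$ with independent centered Gaussian coefficients, that of $x^\alpha$ having variance $d!/\alpha!$. Its law is orthogonally invariant. Fix $n\ge2$, let $P_1,\dots,P_s$ be independent Kostlan polynomials of degrees $d_1\ge\dots\ge d_s\ge1$, let $\Gamma_i\subset\RP^n$ be the zero set of $P_i$, and put
\[
\Gamma=\Gamma_1\cup\dots\cup\Gamma_s,\qquad M=\RP^n\setminus\Gamma .
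\]
A \emph{cell} is a connected component of $M$. Homology has coefficients in $\mathbb Z/2$, and $b=\sum_k b_k$.

For bounded degrees and $s\to\infty$, the main theorem of \cite{BLN} and its corollary read
\begin{equation}\label{eq:BLN}
\E b_0(M)=\sum_{|I|=n}\prod_{i\in I}\sqrt{d_i}+O(s^{n-1}),\qquad \E b_k(M)=O(s^{n-k})\quad(k\ge1),
\end{equation}
where $I$ ranges over subsets of $[s]=\{1,\dots,s\}$. For growing degrees see Remark~\ref{rem:d}. That paper also proves $\E b_0(\Gamma)=o(s)$ for quadrics, and conjectures that a random cell has, on average, the homology of a point \cite[Remark 1]{BLN}. We know of no later improvement. When $s$ is fixed and a common degree $d$ grows, the order $d^{n/2}$ is familiar from the work of Gayet and Welschinger \cite{GW1,GW2} on complete intersections; see also \cite{LS}.

We find the order of the expected Betti numbers for all $s$ and all degrees, and their exact asymptotics when no degree dominates (\S\ref{sub:complement}). This settles the conjecture, and the growth of $\E b_0(\Gamma)$ for quadrics (\S\ref{sub:union}). The remaining degree sequences are treated in \S\ref{sub:dominant}.

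The proof in \cite{BLN} uses the Mayer--Vietoris spectral sequence. We use Morse theory and the Kac--Rice formula, as in \cite{GW1,GW2}, and we average over height functions, as Chern and Lashof do \cite{CL}. The new point is to give each cell its own Morse function, namely the distance from a random point near that cell. A critical point of positive index then requires several hypersurfaces to be almost tangent, or one to be almost singular. This is rare, and the cells in which it happens can be described exactly.

\subsection{Betti numbers of the complement}\label{sub:complement}

The letters $c,C$ denote positive constants depending only on $n$, unless subscripts indicate otherwise, and $X\asymp Y$ means $cY\le X\le CY$. Put
\[
a_i=\sqrt{d_i},\qquad \kappa_i=\sqrt{d_i-1},\qquad a_I=\prod_{i\in I}a_i,\qquad \lambda=\sum_{i=1}^s a_i,\qquad \eta=\frac{a_1}{\lambda}.
\]
For equal degrees, $\eta=1/s$. Define
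\[
\Lambda_k=\lambda^{n-k-3}\sum_{i=1}^s a_i\kappa_i^{k+2},\qquad
\bar\chi=[t^n]\ \frac1{1-t^2}\prod_{i=1}^s\Big(1+\frac{a_it}{\sqrt{1+\kappa_i^2t^2}}\Big),
\]
where $[t^n]$ extracts the coefficient of $t^n$.

\begin{theorem}[$n$ fixed, all $s$ and all degrees]\label{thm:order}
For $1\le k\le n-1$,
\[
\E b_k(M)\asymp\Lambda_k .
\]
Moreover, $\E b_0(M)\asymp\lambda^n$ and $|\E b_0(M)-\bar\chi|\le C\Lambda_1$.
\end{theorem}

To state the exact asymptotics, put $\kappa_I(u)=(\sum_{i\in I}\kappa_i^2u_i^2)^{1/2}$ for $u\in\R^I$, and
\[
\Theta_k=\frac1{\lambda^2}\sum_{|I|=n-k}\frac{a_I}{\vol(S^{n-k-1})}\int_{S^{n-k-1}}\kappa_I(u)^{k+2}\,du,
\]
where $S^0$ carries the counting measure. We will see that $\Theta_k\asymp\Lambda_k$ when $\eta\le1/(2n)$.

A $\mathrm{GOE}(j)$ matrix is a symmetric $j\times j$ matrix with independent centered Gaussian entries, of variance $2$ on the diagonal and $1$ above it. For a positive definite matrix $G$ let $\varpi(G)=\E_\xi(\xi^TG^{-1}\xi)^{1/2}$, where $\xi$ is a standard Gaussian vector. With $G\sim\mathrm{GOE}(k+1)$, set
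\[
\vartheta_k=\E\Big[\one_{\{G>0\}}\frac{\det G}{\varpi(G)^2}\Big]\in(0,\infty),\qquad
\gamma_{n,k}=\frac{\pi\,n!\,\vol(\RP^n)\vol(S^{n-k-1})}{2\,(k+1)!\,(2\pi)^{n-k/2}}\,\vartheta_k .
\]

\begin{theorem}[$n$ fixed, $\eta\to0$]\label{thm:exact}
Uniformly in $s$ and the degrees, as $\eta\to0$,
\begin{align*}
\E b_0(M)&=\bar\chi+(\gamma_{n,1}+o(1))\,\Theta_1,\\
\E b_k(M)&=(\gamma_{n,k}+o(1))\,\Theta_k\qquad(1\le k\le n-1).
\end{align*}
The expected number of non-contractible cells is $(\gamma_{n,1}+o(1))\,\Theta_1$.

In particular, if all degrees equal $d\ge2$, then as $s\to\infty$, uniformly in $d$,
\begin{align}
\E b_0(M)&=\binom sn d^{\frac n2}+\Big(1-\frac{(n-2)(d-1)}2\Big)\binom s{n-2}d^{\frac{n-2}2}\notag\\
&\qquad+\frac{\gamma_{n,1}+o(1)}{(n-1)!}\,(d-1)^{\frac32}\,(s\sqrt d)^{n-3},\label{eq:b0equal}\\
\E b_k(M)&=\frac{\gamma_{n,k}+o(1)}{(n-k)!}\,(d-1)^{\frac{k+2}2}\,(s\sqrt d)^{n-k-2}\qquad(1\le k\le n-1).\label{eq:bkequal}
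\end{align}
\end{theorem}

Thus the bound on $\E b_k(M)$ in \eqref{eq:BLN} is too large by exactly two powers of $s$. The conjecture of \cite{BLN} follows.

\begin{corollary}\label{cor:cell}
As $\eta\to0$, the proportion of non-contractible cells tends to $0$ in probability, and $b(M)/b_0(M)\to1$ in probability. Also $\E b(M)/\E b_0(M)=1+O(\eta^3)$. For equal degrees $d\ge2$, this error has exact order $s^{-3}$.
\end{corollary}

\begin{remark}\label{rem:d}
In \cite{BLN} the error terms in \eqref{eq:BLN} are stated with the factor $d^{(n-1)/2}$, where $d=d_1$. If $d$ is allowed to grow, this factor has to be $d^{n/2}$: the estimate quoted there from \cite{GW1} has order $d^{n/2}$ in every codimension. Indeed, by \eqref{eq:b0equal}, the difference $\binom snd^{n/2}-\E b_0(M)$ has order $s^{n-2}d^{n/2}$ when $n\ge3$, $d\ge4$ and $s$ is large.
\end{remark}

\subsection{Unions of random hypersurfaces and quadrics}\label{sub:union}

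Duality transfers these results to $\Gamma$.

\begin{corollary}[$n$ fixed, $\eta\to0$]\label{cor:union}
For $0\le j\le n-2$ and $k=n-1-j$,
\[
\E b_j(\Gamma)=1+(\gamma_{n,k}+o(1))\,\Theta_k .
\]
In particular, the union of $s$ independent Kostlan quadrics satisfies
\[
\E b_0(\Gamma)=1+\frac{\gamma_{n,n-1}+o(1)}{\sqrt2\,s}\qquad(s\to\infty).
\]
\end{corollary}

\subsection{Arrangements with dominant degrees}\label{sub:dominant}

Let $\mathcal S$ be the set of sequences $\rho_1\ge\rho_2\ge\dots\ge0$ with $\sum\rho_i\le1$. It is compact in the product topology. Put $a_i=0$ for $i>s$.

\begin{theorem}[$n$ fixed, $\lambda\to\infty$]\label{thm:limit}
For $0\le k\le n-1$ there is a continuous function $\mathsf b_k$ on $\mathcal S$ such that, uniformly as $\lambda\to\infty$,
\[
\E b_k(M)=\big(\mathsf b_k(a_1/\lambda,a_2/\lambda,\dots)+o(1)\big)\lambda^n .
\]
We have $\mathsf b_0\asymp1$, and $\mathsf b_k(\rho)\asymp\sum_i\rho_i^{k+3}$ for $k\ge1$.
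\end{theorem}

For $k\ge1$ the function $\mathsf b_k$ vanishes only at $\rho=0$, which is the regime of Theorem~\ref{thm:exact}. So the two theorems together give the leading term however $s$ and the degrees grow.

\begin{remark}
Theorem~\ref{thm:limit} is an existence statement in the tradition of Nazarov and Sodin \cite{NS2} and Wigman \cite{W}, and we have no closed formula for $\mathsf b_k$. Unlike the local results of \cite{W}, it includes the contribution of giant components.
\end{remark}

\section{A Random Morse Function}\label{sec:morse}

We work on the sphere $S^n$. Unless stated otherwise, $\Gamma_i$ now denotes the zero set in $S^n$ of $g_i=P_i/a_i$, and $U$ denotes a cell of the spherical arrangement. We write $\Gamma_I=\bigcap_{i\in I}\Gamma_i$, with $\Gamma_\emptyset=S^n$, and $m=|I|$. Almost surely all these intersections are transversal.

\subsection{Local coordinates}

Fix $x\in S^n$ and identify $x^\perp$ with $\R^n$. By invariance, the coefficients of $y\mapsto P_i(x+y)$ are independent, and that of $y^\alpha$ has variance
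\begin{equation}\label{eq:var}
d_i(d_i-1)\cdots(d_i-|\alpha|+1)/\alpha!\ \le\ a_i^{2|\alpha|}/\alpha! .
\end{equation}
We use the chart $y\mapsto(x+y/\lambda)/|x+y/\lambda|$, and write $\BB_R=\{|y|\le R\}$. In this chart $\Gamma_i$ is the zero set of
\begin{equation}\label{eq:f}
f_i(y)=\lambda g_i(x+y/\lambda)=\frac\lambda{a_i}\xi_{i,0}+\langle\xi_i,y\rangle+\frac{\kappa_i}\lambda\Big(\frac12y^TG_iy+r_i(y)\Big).
\end{equation}
Here $\xi_{i,0}\in\R$ and $\xi_i\in\R^n$ are standard Gaussian, $G_i\sim\mathrm{GOE}(n)$, the polynomial $r_i$ collects the terms of order at least $3$, and all four are independent. If $d_i=1$ we take $r_i=0$ and an auxiliary $G_i$. The coefficient of $y^\alpha$ in $r_i$ has standard deviation at most $(a_i/\lambda)^{|\alpha|-2}/\sqrt{\alpha!}$, so
\begin{equation}\label{eq:r}
\E\|r_i\|_{C^2(\BB_R)}\le C_R\,a_i/\lambda .
\end{equation}
If $g_i(x)=0$, then on the sphere $\nabla g_i(x)=\xi_i$ and $\Hess g_i(x)=\kappa_iG_i$.

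For $x\in\Gamma_I$, let $A$ be the $m\times n$ matrix with rows $\nabla g_i(x)$, $i\in I$, and let $\JJ(A)=\sqrt{\det AA^T}$. Empty determinants equal $1$. Let $\phi\ge0$ be an orthogonally invariant measurable function of the point $x$ and the polynomials. The Kac--Rice formula \cite[Chapter 6]{AW}, which here is the coarea formula on the finite-dimensional incidence manifold, states that
\begin{equation}\label{eq:KR}
\E\int_{\Gamma_I}\phi\,dx=\vol(S^n)\,(2\pi)^{-m/2}a_I\,\E_I[\JJ(A)\phi].
\end{equation}
On the right, $x$ is fixed and $\E_I$ is conditioned on $\xi_{i,0}=0$ for $i\in I$.

Let $\Pi_\theta$ be the Poisson process of affine functions $v+\langle\xi,y\rangle$ on $\R^n$ with intensity $\theta(2\pi)^{-1/2}dv\otimes\mathcal N(0,\Id)(d\xi)$. Their zero sets form a stationary isotropic Poisson hyperplane process. For $J\subset[s]$ put $\lambda_J=\sum_{j\in J}a_j$.

\begin{proposition}\label{prop:local}
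\begin{enumerate}[(a)]
\item Let $t\ge0$ satisfy $ta_j\le1$ for all $j\in J$. The component of $x$ in $S^n\setminus\bigcup_{j\in J}\Gamma_j$ has diameter greater than $t$ with probability at most $2ne^{-ct\lambda_J}$.
\item The probability that $f_j$ has a zero in $\BB_R$ is at most $C_Ra_j/\lambda$, and at most $CRa_j/\lambda$ if $R\le1$.
\item Fix $R$, and suppose that $\max_{j\in J}a_j/\lambda\to0$ and $\lambda_J/\lambda\to\theta$. There is a coupling with $\Pi_\theta$ for which the following holds with probability tending to $1$. The $f_j$, $j\in J$, that have a zero in $\BB_R$ correspond bijectively to the functions of $\Pi_\theta$ that have a zero in $\BB_R$, and corresponding functions differ by $o(1)$ in $C^2(\BB_R)$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app}.

\subsection{Critical points and large cells}

For $p\in S^n$ let $h_p=-\langle\cdot,p\rangle$, an increasing function of the distance from $p$. By Sard's theorem, for almost every $p$ every critical point $x$ of every restriction $h_p|_{\Gamma_I}$ is nondegenerate, is not orthogonal to $p$, and lies on no $\Gamma_j$ with $j\notin I$. The gradient $\nabla h_p(x)$ is then a linear combination of the $\nabla g_i(x)$, $i\in I$, with nonzero multipliers. We say that $x$ \emph{belongs to} the unique adjacent cell on which each $g_i$, $i\in I$, has the sign of its multiplier. The \emph{index} of $x$ is its Morse index on $\Gamma_I$.

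The closure of a cell is a compact manifold with corners, homotopy equivalent to the cell. Morse theory on manifolds with corners gives the following.

\begin{theorem}[see \cite{GM,JJT}]\label{thm:morse}
For $p$ as above, $U$ has the homotopy type of a CW complex with one $j$-dimensional cell for each critical point of index $j$ that belongs to $U$.
\end{theorem}

If $x$ is critical for $h_p|_{\Gamma_I}$ and $\langle x,p\rangle>0$, then
\begin{equation}\label{eq:p}
p=\frac{x-A^T\mu}{|x-A^T\mu|}
\end{equation}
for a unique $\mu\in\R^I$. Up to the positive factor $\langle x,p\rangle$, the multipliers are the $\mu_i$ and the Hessian of $h_p|_{\Gamma_I}$ is $\Id-H_\mu$, where $H_\mu$ is the restriction of $\sum\mu_i\Hess g_i(x)$ to $T=\ker A$.

The derivative of $x-A^T\mu$ in $\mu$ maps onto the normal space of $\Gamma_I$ with Jacobian $\JJ(A)$. Its derivative along $\Gamma_I$ is orthogonal to $x$ and has $T$-component $\Id-H_\mu$. So the map $(x,\mu)\mapsto p$ on $\Gamma_I\times\R^I$ has Jacobian
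\begin{equation}\label{eq:jac}
\JJ(A)\,|\det(\Id-H_\mu)|\,(1+|A^T\mu|^2)^{-(n+1)/2}.
\end{equation}

\begin{lemma}\label{lem:tail}
If $t\ge0$ and $ta_j\le1$ for all $j\in J$, then
\[
\E\sum_{\diam U>t}b(U)\le C\lambda^ne^{-ct\lambda_J}.
\]
The same bound holds for the expected total Betti number of the image of these cells in $\RP^n$. In particular $\E b(M)\le C\lambda^n$. The lemma also holds for $n=1$.
\end{lemma}

\begin{proof}
For $V\subset S^n$, let $\CC_I(V)$ be the average over $p\in S^n$ of the number of critical points of $h_p|_{\Gamma_I}$ in $V$, and let $\CC=\sum_{|I|\le n}\CC_I$. Let $\sigma$ be the least singular value of $A$. We integrate \eqref{eq:jac} in the variable $A^T\mu$, using $|\mu|\le|A^T\mu|/\sigma$ and the fact that $h_p$ and $h_{-p}$ have the same critical points. This shows that $\CC_I$ has a density on $\Gamma_I$ bounded by
\begin{equation}\label{eq:density}
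C\Big(1+\max_{i\in I}\|\Hess g_i\|/\sigma\Big)^{n-m}.
\end{equation}
For $I=\emptyset$ the density is constant. Under $\E_I$, the product of \eqref{eq:density} with $\JJ(A)$ is at most $C\lambda^{n-m}Z$, where
\[
Z=\JJ(A)\Big(1+\max_{i\in I}\|G_i\|/\sigma\Big)^{n-m}.
\]
Now $\sigma^{-2}$ is at most the sum of the inverse squared distances from each row of $A$ to the span of the others. Each distance is distributed as the norm of a standard Gaussian vector in $\R^{n-m+1}$. Hence $1/\sigma$ has finite moments of all orders below $n-m+1$, and $Z$ has a finite moment of some order greater than $1$.

By Theorem~\ref{thm:morse}, the sum in the lemma is at most the average number of critical points that belong to cells of diameter greater than $t$. If $x\in\Gamma_I$ is such a point, the event of Proposition~\ref{prop:local}(a) occurs for $J\setminus I$. This event is independent of $(g_i)_{i\in I}$, and $t\lambda_{J\setminus I}\ge t\lambda_J-n$. By \eqref{eq:KR} the expectation is at most
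\[
C\sum_{|I|\le n}a_I\lambda^{n-m}e^{-ct\lambda_J}\le C\lambda^ne^{-ct\lambda_J}.
\]
For a double cover $\widetilde V\to V$, the Gysin sequence gives $b_k(V)\le b_k(\widetilde V)+b_{k+1}(V)$. So $b(V)\le(n+1)b(\widetilde V)$, which proves the projective statement.
\end{proof}

If $d_1=1$, all cells of $M$ are convex and $\Lambda_k=\Theta_k=0$, so our claims about $b_k(M)$ for $k\ge1$ are trivial. In discussing these Betti numbers we therefore assume $d_1\ge2$ until the end of Section~\ref{sec:thin}. Then
\begin{equation}\label{eq:Lambda}
c\,\eta^{k+3}\lambda^n\le\Lambda_k\le\eta^{k+2}\lambda^n,\qquad \Lambda_{k+1}\le\eta\Lambda_k .
\end{equation}
Call $U$ \emph{small} if $\diam U\le1/a_1$, and \emph{large} otherwise. Small cells come in antipodal pairs and project homeomorphically onto cells of $M$. By Lemma~\ref{lem:tail}, the image in $M$ of the large cells has expected total Betti number at most
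\begin{equation}\label{eq:large}
C\lambda^ne^{-c/\eta}\le C\eta\Lambda_k\qquad(1\le k\le n-1).
\end{equation}
This also bounds $\E b_n(M)$, the expected number of large cells, and the probability that one exists.

\subsection{An integral formula for small cells}

Fix $1\le k\le n-1$ and let $\beta(U)=b_k(U)$. When $k=1$ we also allow $\beta(U)$ to be the indicator that $U$ is not contractible. In both cases, Theorem~\ref{thm:morse} shows that $\beta(U)$ is at most the number of critical points of index at least $k$ that belong to $U$. We distribute the mass $\beta(U)$ among these points. The particular rule will matter only in Section~\ref{sec:thin}.

\begin{definition}\label{def:omega}
A \emph{bubble} of $U$ is a connected component of some $\Gamma_I$, $|I|=n-k$, that lies in $\overline U$ and meets no $\Gamma_j$ with $j\notin I$. A \emph{summit} of $U$ is a critical point that belongs to $U$ and maximizes $h_p$ on a bubble of $U$.

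Let $U$ be small. If $\beta(U)=1$ and $U$ has a summit, divide the mass $1$ equally among its summits. Otherwise divide the mass $\beta(U)$ equally among the critical points of index at least $k$ that belong to $U$. Let $\omega\in[0,1]$ be the mass given to a critical point. For points that belong to large cells, put $\omega=0$.
\end{definition}

For each cell we choose $p$ with the probability density
\[
W_U(p)=\frac{(1-\lambda\dist(p,U))_+}{\int_{S^n}(1-\lambda\dist(p',U))_+\,dp'}\le C\lambda^n .
\]
If $U$ is small, $x\in\overline U$ and $W_U(p)>0$, then
\begin{equation}\label{eq:near}
\dist(x,p)\le\diam U+1/\lambda\le2/a_1\le\sqrt2<\pi/2 .
\end{equation}
So \eqref{eq:p} applies. We have $\beta(U)=\int W_U(p)\sum\omega\,dp$, where the sum is over the critical points that belong to $U$. The area formula, \eqref{eq:jac} and \eqref{eq:KR} give
\begin{equation}\label{eq:first}
\E\sum_{U\text{ small}}\beta(U)=\vol(S^n)\sum_I\frac{a_I}{(2\pi)^{m/2}}\int_{\R^I}\E_I\Big[\frac{\JJ(A)^2|\det(\Id-H_\mu)|}{(1+|A^T\mu|^2)^{(n+1)/2}}\,\omega W_U(p)\Big]d\mu,
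\end{equation}
where, on the right, $U$ is the cell to which $x$ belongs. An index of at least $k$ requires $m\le n-k$ and $H_\mu\ne0$. So we only consider sets $I$ with $1\le m\le n-k$ that contain an index $i$ with $d_i\ge2$.

We now rescale. Write
\[
\mu=\frac{\tau}{\kappa}\,u,\qquad u\in S^{m-1},\quad\tau>0,\quad\kappa=\kappa_I(u),\qquad\text{and put }\eps=\kappa/\lambda .
\]
Complete $u$ to an orthonormal basis of $\R^I$. In this basis $A$ has the first row $A^Tu$, which we write as $\eps w$, and its other rows form a matrix $B$. Put
\[
G=\frac1\kappa\sum_{i\in I}u_i\kappa_iG_i,\qquad L=\ker B .
\]
Then $\eps w$ and $B$ are standard Gaussian, $G\sim\mathrm{GOE}(n)$, and the three are independent. A subspace used as a subscript denotes the orthogonal projection of a vector or the restriction of a quadratic form. We have
\[
T=L\cap w^\perp,\qquad \JJ(A)=\eps|w_L|\JJ(B),\qquad H_\mu=\tau G_T,\qquad d\mu=\kappa^{-m}\tau^{m-1}d\tau\,du,
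\]
and $p$ is the point $-\tau w$ of the chart at $x$. The density of $w$ is $(2\pi)^{-n/2}\eps^ne^{-\eps^2|w|^2/2}$. Since $\eps^{n+2}\kappa^{-m}\lambda^n=\kappa^{n-m+2}\lambda^{-2}$, formula \eqref{eq:first} becomes
\begin{equation}\label{eq:main}
\E\sum_{U\text{ small}}\beta(U)=\frac{\vol(S^n)}{\lambda^2}\sum_I\frac{a_I}{(2\pi)^{(n+m)/2}}\int_{S^{m-1}}\kappa_I(u)^{n-m+2}\,\Phi_I(u)\,du,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi_I(u)=\E_{B,G}\int_0^\infty\!\!\int_{\R^n}\JJ(B)^2|w_L|^2\,|\det(\Id-\tau G_T)|\,\tau^{m-1}\,\zeta\,\Psi\,dw\,d\tau,
\end{equation}
\[
\zeta=\frac{e^{-\eps^2|w|^2/2}}{(1+\tau^2|w|^2/\lambda^2)^{(n+1)/2}}\le1,\qquad
\Psi=\E_I\big[\omega\,\lambda^{-n}W_U(p)\ \big|\ B,G,w\big].
\]

\begin{lemma}\label{lem:dom}
The integrand in \eqref{eq:Phi} is bounded by an integrable function of $(B,G,\tau,w)$ that depends only on $n$ and $m$. In particular $\Phi_I(u)\le C$.
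\end{lemma}

\begin{proof}
Suppose $\omega W_U(p)\ne0$. The index of $x$ is then positive, so $\tau\|G\|\ge1$ and $|\det(\Id-\tau G_T)|\le(2\tau\|G\|)^{n-m}$. Also $U$ is small, and by \eqref{eq:near},
\[
\tau|w|=\lambda\tan\dist(x,p)\le C(1+\lambda\diam U).
\]
Proposition~\ref{prop:local}(a) with $J=[s]\setminus I$ gives $\Psi\le Ce^{-c\tau|w|}$. Hence the integrand is at most
\[
C\JJ(B)^2\|G\|^{n-m}\,\one_{\{\tau\|G\|\ge1\}}\,\tau^{n-1}|w|^2e^{-c\tau|w|}.
\]
The integral of $\tau^{n-1}|w|^2e^{-c\tau|w|}$ in $w$ is $C\tau^{-3}$. Integrating next in $\tau$ leaves $C\JJ(B)^2\|G\|^{n-m+2}$, which has finite mean.
\end{proof}

The mean of $\kappa_I(u)^{n-m+2}$ over $S^{m-1}$ is comparable to its maximum, and hence to $\sum_{i\in I}\kappa_i^{n-m+2}$. Moreover,
\[
\frac{a_i(\lambda-na_1)_+^{m-1}}{(m-1)!}\le\sum_{|I|=m,\ i\in I}a_I\le a_i\lambda^{m-1}.
\]
So $\Theta_{n-m}\le C\Lambda_{n-m}$ always, and $\Theta_{n-m}\asymp\Lambda_{n-m}$ when $\eta\le1/(2n)$. By Lemma~\ref{lem:dom},
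\begin{equation}\label{eq:terms}
\text{the sets with $|I|=m$ contribute at most $C\Lambda_{n-m}$ to \eqref{eq:main}.}
\end{equation}

\subsection{The order of the average Betti numbers}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{Upper bounds.} For $b_0$ use Lemma~\ref{lem:tail}. For $k\ge1$ combine \eqref{eq:terms}, \eqref{eq:Lambda} and \eqref{eq:large}.

\smallskip
\emph{The Euler characteristic.} In this paragraph $\Gamma_I\subset\RP^n$. Additivity of the Euler characteristic with compact supports gives $(-1)^n\chi(M)=\sum_I(-1)^m\chi(\Gamma_I)$. The terms with $n-m$ odd vanish, so $\chi(M)=\sum_I\chi(\Gamma_I)$. B\"urgisser's formula \cite[Theorem 1.1]{Bu} states that
\[
\E\chi(\Gamma_I)=[t^{n-m}]\ \frac1{1-t^2}\prod_{i\in I}\frac{a_i}{\sqrt{1+\kappa_i^2t^2}} .
\]
Summing over $I$ yields $\E\chi(M)=\bar\chi$, that is,
\begin{equation}\label{eq:euler}
\E b_0(M)=\bar\chi+\sum_{k=1}^n(-1)^{k-1}\E b_k(M).
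\end{equation}
Hence $|\E b_0(M)-\bar\chi|\le C\Lambda_1$.

\smallskip
\emph{Lower bounds for $\eta\le\eta_0$,} where $\eta_0$ is a small constant. For $k\ge1$ they follow from Theorem~\ref{thm:exact}, whose proof does not use them. By Proposition~\ref{prop:local}(a), the cells of diameter at most $C/\lambda$ cover at least half of the sphere in expectation. This gives $\E b_0(M)\ge c\lambda^n$.

\smallskip
\emph{Lower bounds for $\eta>\eta_0$ and $d_1\ge3$.} We show that $\E b_k(M)\ge c\lambda^n$ by the barrier method of \cite{NS1,GW1}. Let $k\ge1$, write $y=(y',t,y'')\in\R^k\times\R\times\R^{n-k-1}$, and put
\[
S=\{|y'|^2+t^2=1,\ y''=0\},\qquad \Delta=\{y'=0,\ (t-1)^2+|y''|^2\le1\}.
\]
The sphere $S$ meets the disc $\Delta$ transversally in one point. Take a cubic $\varphi_0(t)$ that is positive at $\pm1$ and negative at $0$ and $2$. For a large constant $N$, the cubic $\varphi=\varphi_0(t)+N(|y'|^2-|y''|^2)$ is positive on $S$ and negative on $\partial\Delta$.

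By Proposition~\ref{prop:local}(b), there is a constant $r\in(0,1/2]$ such that, with probability at least $1/2$, no $f_j$ with $j\ge2$ has a zero in $\BB_{2r}$. The terms of order at least $4$ in $f_1(ry)$ have a sum bounded by $C$ on $\BB_2$ with probability at least $1/2$. By \eqref{eq:var}, the remaining coefficients have variances between $c$ and $C$. So with probability at least $c$ they lie within $1$ of those of a fixed large multiple of $\varphi$. These three events are independent. When all occur, $rS$ lies in a cell on which $P_1>0$, while $P_1<0$ on $r\partial\Delta$.

Do this in at least $c\lambda^n$ balls whose images in $\RP^n$ are disjoint. If $d_1$ is odd, $M$ is homeomorphic to the union of the spherical cells on which $P_1>0$. If $d_1$ is even, consider instead the union of the projective cells on which $P_1>0$. In either case, the intersection numbers with the discs in the successful balls are well defined on the $k$-th homology of this union. They show that the spheres in those balls are linearly independent. Hence $\E b_k(M)\ge c\lambda^n$. For $k=0$ use $\varphi=1/2-|y|^2$, so that each successful ball contains a cell.

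\smallskip
\emph{Lower bounds for $\eta>\eta_0$ and $d_1\le2$.} There are finitely many such degree sequences. So it suffices to show that $b_k(M)>0$ with positive probability when $d_1=2$ and $k\ge1$. If all degrees are $2$, then $M=\RP^n$ with positive probability. Otherwise the spherical complement consists of two copies of $M$. With positive probability, $P_j$ is close to $x_0^{d_j}$ for all $j\ge2$, and $P_1$ is close to $|x'|^2-x_0^2-|x''|^2$, where $x=(x_0,x',x'')$ and $x'\in\R^{k+1}$. The $k$-sphere $\{|x'|=2x_0,\ x''=0\}\subset S^n$ then lies in a cell on which $P_1>0$. It links the great sphere $\{x'=0\}$, on which $P_1<0$, so it is not a boundary in that cell.
\end{proof}

\section{Thin Cells and an Application to Unions of Quadrics}\label{sec:thin}

We now find the limit of the integral \eqref{eq:Phi}. We state the result and draw its consequences in \S\ref{sub:consequences}, and prove it in \S\ref{sub:shape}.

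\subsection{Exact asymptotics}\label{sub:consequences}

\begin{proposition}\label{prop:Phi}
Let $m=n-k$, and fix $u\in S^{m-1}$ with no zero coordinate. Along any sequence of arrangements with $\eta\to0$, and for any choice of sets $I$ of size $m$ occurring in \eqref{eq:main},
\[
\Phi_I(u)\to\Phi_\infty:=\frac\pi2\cdot\frac{n!}{(k+1)!}\,\vartheta_k .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Proposition~\ref{prop:Phi}, Lemma~\ref{lem:dom} and bounded convergence give
\[
\max_{|I|=n-k}\int|\Phi_I(u)-\Phi_\infty|\,du\to0 .
\]
The maximum of $\kappa_I(u)^{k+2}$ is comparable to its mean. Hence the sets with $|I|=n-k$ contribute $(2\gamma_{n,k}+o(1))\Theta_k$ to \eqref{eq:main}. By \eqref{eq:terms}, \eqref{eq:Lambda} and \eqref{eq:large}, the smaller sets and the large cells contribute $O(\eta\Lambda_k)=o(\Theta_k)$. Dividing by $2$ gives the claims on $b_k(M)$ and on non-contractible cells. The claim on $b_0(M)$ follows from \eqref{eq:euler}.

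For equal degrees, $\Theta_k=\binom s{n-k}s^{-2}d^{(n-k-2)/2}(d-1)^{(k+2)/2}$, which gives \eqref{eq:bkequal}. In $\bar\chi=\sum_I\E\chi(\Gamma_I)$, the sets of size $n$ and $n-2$ give the first two terms of \eqref{eq:b0equal}, and the others give $O(s^{n-4}d^{n/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cell}]
Both $b(M)-b_0(M)$ and the number of non-contractible cells have mean $\asymp\Lambda_1\le\eta^3\lambda^n$. Together with $\E b_0(M)\asymp\lambda^n$, this gives the statements about expectations. By Proposition~\ref{prop:local}(a) and Markov's inequality, with probability tending to $1$ the cells of diameter at most $\eta^{-1/n}/\lambda$ cover half of the sphere. Then $b_0(M)\ge c\eta\lambda^n$, and a second use of Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
Here $\Gamma\subset\RP^n$. Duality gives $H_{k+1}(\RP^n,M)\cong H^j(\Gamma)$, and hence an exact sequence
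\[
H_{k+1}(M)\to H_{k+1}(\RP^n)\to H^j(\Gamma)\to H_k(M)\to H_k(\RP^n).
\]
So $b_j(\Gamma)$ differs from $1+b_k(M)$ by at most $2$, and the two are equal if the outer maps vanish. This happens when each cell lies in an affine chart, in particular when $d_1=1$ or when all cells are small. Now apply \eqref{eq:large} and Theorem~\ref{thm:exact}. For quadrics, $\Theta_{n-1}=1/(\sqrt2\,s)$.
\end{proof}

\subsection{The shape of a thin cell}\label{sub:shape}

The proof of Proposition~\ref{prop:Phi} has three steps.
\begin{enumerate}
\item In the chart at $x$, the cell $U$ collapses onto the $(k+1)$-dimensional space $L$. There it becomes a piece of a convex polytope on one side of a quadric. It has $\beta(U)\ne0$ exactly when it surrounds an ellipsoid inside the polytope (Lemma~\ref{lem:shape}).
\item In that case $\omega$ selects the point of the ellipsoid farthest from $p$ (Lemma~\ref{lem:summit}).
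\item A change of variables integrates out the density $W_U$. What remains is the probability that Poisson hyperplanes miss an ellipsoid.
\end{enumerate}

Relabel $I=\{1,\dots,m\}$, and change the signs of some $g_i$ so that all $u_i>0$. Fix $B,G,w,\tau$ outside a null set. Then $\dim L=k+1$, the forms $G_L$ and $\Id-\tau G_L$ are nondegenerate, and $0$ is a regular value of
\[
q(z)=\langle w,z\rangle+\tfrac12z^TGz,\qquad z\in L .
\]
Given $G$, each $G_i$ equals $(u_i\kappa_i/\kappa)G$ plus a centered Gaussian matrix of bounded variance. Note that $u_i\kappa_i/\kappa\le1$ and $\eps\le\eta\to0$. By \eqref{eq:f} and \eqref{eq:r}, the following limits hold in $C^2(\BB_R)$, in conditional probability:
\begin{equation}\label{eq:conv}
\begin{gathered}
(f_1,\dots,f_m)\to\text{a linear map with kernel $L$ and image $u^\perp$},\\
Q:=\frac1\eps\sum_{i\in I}u_if_i\to\langle w,y\rangle+\tfrac12y^TGy .
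\end{gathered}
\end{equation}
Proposition~\ref{prop:local}(c) couples the $f_j$, $j\notin I$, with $\Pi_1$. Let $K$ be the closed cell of $\Pi_1$ that contains $0$. Almost surely $K$ is a compact polytope, and the traces of the hyperplanes on $L$, together with $\{q=0\}$, intersect transversally.

The variable $\omega\lambda^{-n}W_U(p)$ is bounded, and $K\subset\BB_{R/3}$ with probability close to $1$ when $R$ is large. To find the limit of $\Psi$ we may therefore fix $R$ and assume $K\subset\BB_{R/3}$. Passing to subsequences, we may also assume that the limits above hold almost surely. The next two lemmas concern one such realization, and ``eventually'' refers to the sequence of arrangements.

Let $\Omega$ be the event that $G_L>0$ and the closure of the ellipsoid $E=\{q<0\}\subset L$ lies in the interior of $K$.

\begin{lemma}\label{lem:shape}
Outside $\Omega$, eventually $\beta(U)=0$. On $\Omega$, eventually $U$ is small, is homotopy equivalent to $S^k$, and has exactly one bubble $F$. Moreover, on $\Omega$ we have $F\subset\Gamma_I$, $F\to\partial E$ in $C^2$, and $\overline U\to(K\cap L)\setminus E$ in the Hausdorff metric.
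\end{lemma}

\begin{proof}
Choose signs so that $f_j(0)>0$ for $j\notin I$. Let $D'$ be the set of $y\in\BB_R$ at which all the functions $f_1,\dots,f_s$ are nonnegative. Eventually $D'\subset\BB_{R/2}$. Then $\overline U$ is the component of $D'$ containing $0$, and $U$ is small because $R/\lambda\le1/\max_ia_i$ eventually.

By \eqref{eq:conv}, the map $y\mapsto(y_L,f_1(y),\dots,f_{m-1}(y))$ converges in $C^2$ to a linear isomorphism. So we may use the coordinates
\[
z=y_L,\qquad t_i=f_i(y)/\eps\quad(i<m).
\]
For $|z|\le3R/4$ and bounded $t$, the inverse map $y(z,t)$ converges to $z$ in $C^2$. Consequently
\[
\frac{f_m}\eps=\frac1{u_m}\Big(Q-\sum_{i<m}u_it_i\Big)\ \longrightarrow\ t_m:=\frac1{u_m}\Big(q(z)-\sum_{i<m}u_it_i\Big)
\]
in $C^2$. Likewise, the $f_j$, $j\notin I$, that have a zero in $\BB_R$ converge to affine functions of $z$ that define $K\cap L$. On $D'$ we have $0\le u_if_i/\eps\le Q$, so $t$ is bounded there.

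Thus, on a fixed compact set containing $D'$, the inequalities defining $D'$ converge in $C^2$ to those defining
\[
D=\{(z,t):\ z\in K\cap L,\ t_1,\dots,t_m\ge0\}.
\]
At each point of $D$ the active inequalities have independent gradients. If some $t_i>0$, this follows from the transversality of the hyperplanes in $L$. If all $t_i=0$, then $q(z)=0$, and it follows from their transversality to the quadric. By Thom's isotopy lemma \cite{GM}, $D'$ is eventually the image of $D$ under a face-preserving homeomorphism that tends to the identity.

The projection $D\to Y:=\{z\in K\cap L:q(z)\ge0\}$ has simplices as fibers, and $D$ retracts linearly onto the section given by their barycenters. So $D\simeq Y$. Also $D'\to Y$ in the original coordinates.

The set $L\setminus Y$ is the union of the connected set $L\setminus K$ and the set $\{q<0\}$. A bounded component of $\{q<0\}$ contains a local minimum of $q$, so it exists only if $G_L>0$, and then it is $E$. Hence $L\setminus Y$ is connected outside $\Omega$, and $b_k(Y)=0$ by Alexander duality. If $k=1$, then $Y$ is planar, so its components are contractible. In both cases $\beta(U)=0$.

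On $\Omega$ we have $Y=(K\cap L)\setminus E\simeq S^k$. So $D'$ is connected and equals $\overline U$. The bubbles of $U$ correspond to the compact components of the $k$-dimensional open faces of $D$. An open face on which some $t_i>0$ is homeomorphic to an open subset of an affine space, so it has no compact component when its dimension is $k\ge1$. The remaining face is $\partial E\times\{0\}$. It corresponds to $F=\{f_1=\dots=f_{m-1}=Q=0\}\cap D'$, which converges to $\partial E$ in $C^2$ by the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:summit}
On $\Omega$, the mass of the point $x$ is eventually $\omega=\one_{\{\tau G_L>\Id\}}$.
\end{lemma}

\begin{proof}
Since $\lambda\ge1/\eta\to\infty$, the function $h=\lambda^2(1+h_p)$ converges in the chart to $\frac12|y+\tau w|^2$ in $C^2(\BB_R)$.

We first show that a summit exists. At a maximum point of $h|_F$ write
\[
\nabla h=\tau^*\nabla Q+\sum_{i<m}c_i\nabla f_i .
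\]
The gradients on the right are uniformly independent, so the coefficients are bounded. Along a convergent subsequence, the maximum point tends to a point $z^*$ of $\partial E$ farthest from $-\tau w_L$. Projecting onto $L$ gives $z^*+\tau w_L=(\lim\tau^*)\nabla q(z^*)$. Both $z^*+\tau w_L$ and $\nabla q(z^*)$ are nonzero outward normals to $E$, so $\lim\tau^*>0$. The multiplier of $\nabla f_i$ is therefore $\tau^*u_i/\eps+O(1)$, which is eventually positive for every $i\in I$. So the maximum point belongs to $U$, and is a summit.

For $z\in\partial E$ we have $\langle w,z\rangle=-\frac12z^TGz$, and hence
\[
|z+\tau w|^2=\tau^2|w|^2+z^T(\Id-\tau G_L)z .
\]
If $\tau G_L>\Id$, then $0$ is the unique maximum point on $\partial E$, and it is nondegenerate. Since $0$ is a critical point of $h|_F$, it is eventually the only summit, and $\omega=1$.

Otherwise $\Id-\tau G_L$ is positive on an open set of lines through $0$. One of them meets $\partial E$ in a second point. So eventually $0$ is not a summit, and $\omega=0$ by Definition~\ref{def:omega}.
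\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
By Lemma~\ref{lem:shape}, $\Psi\to0$ unless $G_L>0$. Suppose $G_L>0$, and for $\ell>0$ put $E_\ell=\{z\in L:z^TGz<2\ell\}$. If no hyperplane of $\Pi_1$ meets $\overline{E_\ell}$, let $K_\ell$ be the closed cell that contains it, and let $W_\ell$ be the probability density on $\R^n$ proportional to $(1-\dist(\cdot,(K_\ell\cap L)\setminus E_\ell))_+$. Otherwise put $W_\ell=0$. Let $\phi_\ell=\E W_\ell$.

The range of $\langle\xi,\cdot\rangle$ on $E_\ell$ is an interval of length $2(2\ell\,\xi_L^TG_L^{-1}\xi_L)^{1/2}$. So the number of hyperplanes meeting $\overline{E_\ell}$ is Poisson with mean $2\sqrt{\ell/\pi}\,\varpi(G_L)$, and
\begin{equation}\label{eq:void}
\int_0^\infty\!\!\int_{\R^n}\phi_\ell(y)\,dy\,d\ell=\int_0^\infty e^{-2\sqrt{\ell/\pi}\,\varpi(G_L)}\,d\ell=\frac\pi{2\varpi(G_L)^2}.
\end{equation}

Put $z=G_L^{-1}w_L$ and $\ell=\frac12z^TGz$, so that $E=E_\ell-z$. Since $0\in\partial E$, the event $\Omega$ says exactly that no hyperplane meets $\overline E$. Lemmas~\ref{lem:shape} and~\ref{lem:summit} and the stationarity of $\Pi_1$ give
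\[
\Psi\to\one_{\{\tau G_L>\Id\}}\,\phi_\ell(z-\tau w).
\]
Also $\zeta\to1$. By Lemma~\ref{lem:dom} we may pass to the limit in \eqref{eq:Phi}.

Write $w=G_Lz+w'$ with $w'\in L^\perp$. By the coarea formula,
\[
dw=\det G_L\,|w_L|^{-1}\,dS(z)\,d\ell\,dw',
\]
where $dS$ is the surface measure on $\partial E_\ell$. For fixed $\ell$, consider the map
\[
\partial E_\ell\times\{\tau:\tau G_L>\Id\}\times L^\perp\to\R^n,\qquad(z,\tau,w')\mapsto y=z-\tau w .
\]
The tangent space of $\partial E_\ell$ at $z$ is $T$, and $\dim L^\perp=m-1$. So the Jacobian of this map is
\[
\tau^{m-1}|w_L|\,|\det(\Id-\tau G_T)| .
\]
Almost every $y$ has exactly one preimage. Indeed, we must have $z=-(\tau G_L-\Id)^{-1}y_L$. If $y_L$ has a nonzero component in the lowest eigenspace of $G_L$, then $z^TGz$ decreases strictly from $\infty$ to $0$ as $\tau$ runs over its range. This determines $\tau$, and then $z$ and $w'$.

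It follows that
\[
\Phi_I(u)\to\E_{B,G}\Big[\JJ(B)^2\,\one_{\{G_L>0\}}\det G_L\int_0^\infty\!\!\int_{\R^n}\phi_\ell(y)\,dy\,d\ell\Big].
\]
Given $B$, we have $G_L\sim\mathrm{GOE}(k+1)$. Also $\E\JJ(B)^2=n(n-1)\cdots(n-m+2)=n!/(k+1)!$. By \eqref{eq:void}, the limit is $\Phi_\infty$.
\end{proof}

\section{Random Hyperplane Cuts and Dominant Degrees}

When $\eta$ does not tend to $0$, large cells need not be negligible. We cut them with a small proportion of additional random hyperplanes.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
It suffices to show that $\lambda^{-n}\E b_k(M)$ converges along every sequence for which $\lambda\to\infty$ and $(a_i/\lambda)_i$ tends to some $\rho\in\mathcal S$. To see this, note that the limit then depends only on $\rho$, since two sequences can be interlaced. Every $\rho$ occurs: take the degrees $\lceil\rho_i^2N^2\rceil$ for those $i\le\sqrt N$ with $\rho_i>0$, add $\lceil(1-\sum\rho_i)N\rceil$ hyperplanes, and let $N\to\infty$. Continuity of the limit follows by a diagonal argument, and uniformity by compactness. The bounds on $\mathsf b_k$ come from Theorem~\ref{thm:order}, because $\Lambda_k/\lambda^n\to\sum\rho_i^{k+3}$.

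\smallskip
\emph{Step 1: adding hyperplanes.} For a hyperplane $H$, the exact sequence of the pair $(M,M\setminus H)$ and the Thom isomorphism give
\[
|b_k(M)-b_k(M\setminus H)|\le b(M\cap H).
\]
If $H$ is independent of the arrangement, the restrictions of the $P_i$ to $H$ are Kostlan. So the right side has mean at most $C\lambda^{n-1}$ by Lemma~\ref{lem:tail}. For $0<\delta<1$, adding $\lfloor\delta\lambda\rfloor$ Kostlan hyperplanes therefore changes $\E b_k(M)$ by at most $C\delta\lambda^n$, and it replaces $\rho$ by $\rho/(1+\delta)$. Hence it is enough to prove convergence when at least $\delta\lambda$ of the degrees equal $1$, for an arbitrary fixed $\delta>0$.

\smallskip
\emph{Step 2: localization.} Fix $R\ge1$ and $x\in S^n$, and put
\[
X=\lambda^{-n}\sum_Ub_k(U)\,W_U(x)\,\min\{1,(R+1-\lambda\diam U)_+\}.
\]
Integrate over $x$ and use invariance. Lemma~\ref{lem:tail}, with $t=R/\lambda$ and $J$ the set of hyperplanes, gives for large $\lambda$
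\[
\big|\lambda^{-n}\E b_k(M)-\vol(\RP^n)\,\E X\big|\le Ce^{-c\delta R}.
\]
It remains to show that $\E X$ converges for each $R$. Only cells inside the ball $V$ of radius $(R+2)/\lambda$ about $x$ contribute to $X$.

\smallskip
\emph{Step 3: convergence in law.} Choose $N\to\infty$ so slowly that $\sum_{i\le N}|a_i/\lambda-\rho_i|\to0$. For $i>N$ we have $a_i/\lambda\le1/N$, so Proposition~\ref{prop:local}(c) applies to these indices with $\theta=1-\sum\rho_i$. For fixed $i$ with $\rho_i>0$, formula \eqref{eq:var} shows that $f_i$ converges in law in $C^2(\BB_{R+4})$ to
\[
\rho_i^{-1}\sum_\alpha\xi_{i,\alpha}(\rho_iy)^\alpha/\sqrt{\alpha!},
\]
with independent standard Gaussian $\xi_{i,\alpha}$. If $\rho_i=0$, then $f_i$ has no zero in $\BB_{R+4}$ with probability tending to $1$.

For fixed $N_0$, Proposition~\ref{prop:local}(b) bounds the probability that some $f_i$ with $N_0<i\le N$ has a zero in $\BB_{R+4}$ by $C_R\sum_{i>N_0}\rho_i+o(1)$. The same bound holds for the limit functions. Letting $N_0\to\infty$, we see that the arrangement in $\BB_{R+4}$ converges in law, in the $C^2$ sense, to an almost surely finite arrangement.

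By Bulinskaya's lemma \cite[Chapter 6]{AW}, the hypersurfaces of the limit arrangement and the sphere $\partial\BB_{R+4}$ almost surely intersect transversally. By the isotopy lemma, a small perturbation preserves the topology of the cells and moves them only slightly. Hence $X$ converges in law.

\smallskip
\emph{Step 4: uniform integrability.} By Theorem~\ref{thm:morse} we have $X\le C\,\CC(V)$, with $\CC$ as in the proof of Lemma~\ref{lem:tail}. Given $\nu\ge1$, call $x'\in\Gamma_I$ \emph{tame} if $\sigma(x')\ge1/\nu$, and $\|\Hess g_i\|\le\nu\lambda$ within distance $1/\lambda$ of $x'$ for all $i\in I$. For $I=\emptyset$ all points are tame.

Within distance $c_\nu/\lambda$ of a tame point, $\Gamma_I$ is a graph of slope at most $1$. So the tame points of $\Gamma_I\cap V$ have volume at most $C_{\nu,R}\lambda^{m-n}$. By \eqref{eq:density}, their $\CC_I$-measure is at most $C_{\nu,R}$. The tame part of $\CC(V)$ is thus at most $C_{\nu,R}(1+N_V)^n$, where $N_V$ is the number of hypersurfaces meeting $V$. This number is a sum of independent indicators with bounded total mean, so the tame part is bounded in $L^2$.

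By \eqref{eq:KR}, the rest of $\CC(V)$ has mean at most
\[
C_R\lambda^{-n}\sum_{|I|\le n}a_I\lambda^{n-m}\,\E_I\big[Z\,\one_{\{x\text{ is not tame}\}}\big].
\]
In the chart, $g_i|_{S^n}$ equals $\lambda^{-1}f_i(y)(1+|y|^2/\lambda^2)^{-d_i/2}$, and $d_i\le\lambda^2$. So by \eqref{eq:f} and \eqref{eq:r}, the conditional probability that $x$ is not tame tends to $0$ as $\nu\to\infty$, uniformly in the arrangement and in $I$. Since $Z$ has a bounded moment of order greater than $1$, the last display also tends to $0$ uniformly. Thus $X$ is uniformly integrable, and $\E X$ converges.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:local}}\label{app}

\begin{proof}[Proof of (a)]
Let $r=t/(2\sqrt n)$. The cube $\{x+ry:y\in[-1,1]^n\}$ projects to a subset of $S^n$ of diameter at most $t$. By \eqref{eq:var}, for $j\in J$ we can write $P_j(x+ry)=\sum_\alpha v_\alpha\xi_\alpha y^\alpha$ with independent standard Gaussian $\xi_\alpha$. Here $v_0=1$, $v_{e_1}=a_jr$, and $0\le v_\alpha\le a_jr/\sqrt{\alpha!}$ for $\alpha\ne0$. Consider the event
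\[
0<\xi_0<a_jr,\qquad \xi_{e_1}<-1-\sum_{\alpha\ne0,e_1}|\xi_\alpha|/\sqrt{\alpha!}\,.
\]
The sum has bounded mean, so the event has probability at least $ca_jt$. When it occurs, $P_j$ is positive at $x$ and negative on the facet $y_1=1$ of the cube.

By independence and symmetry, the probability that a given facet is separated from $x$ by no $\Gamma_j$, $j\in J$, is at most $e^{-ct\lambda_J}$. If all $2n$ facets are separated from $x$, the component of $x$ lies inside the projected cube.
\end{proof}

\begin{proof}[Proof of (b)]
By \eqref{eq:f} and \eqref{eq:r}, the variable $\sup_{\BB_R}|f_j-f_j(0)|$ has mean at most $C_R$, and at most $CR$ if $R\le1$. It is independent of $f_j(0)$, whose density is at most $a_j/\lambda$. A zero in $\BB_R$ requires $|f_j(0)|$ to be at most this supremum.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\psi_j$ be the affine part of $f_j$, and let $\delta_j=\|f_j-\psi_j\|_{C^2(\BB_R)}$. Then $\delta_j$ is independent of $\psi_j$, and $\E\delta_j\le C_Ra_j/\lambda$. The function $\psi_j$ has a zero in $\BB_R$ if and only if $|f_j(0)|\le R|\xi_j|$, which has probability at most $C_Ra_j/\lambda$.

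If exactly one of $f_j$ and $\psi_j$ has a zero in $\BB_R$, then $\big||f_j(0)|-R|\xi_j|\big|\le\delta_j$. The probability that this happens for some $j\in J$ is at most
\[
C_R\sum_{j\in J}(a_j/\lambda)^2\to0 .
\]
The same quantity bounds the mean of $\sum_{j\in J}\delta_j\one_{\{|f_j(0)|\le R|\xi_j|\}}$. So we may replace each $f_j$ by $\psi_j$.

The $\psi_j$ that have a zero in $\BB_R$ form a superposition of independent point processes with at most one point each. A process that has one point with probability $\pi_j$, and none otherwise, is within total variation distance $\pi_j^2$ of the Poisson process with the same intensity. So the superposition is within distance $C_R\sum_{j\in J}(a_j/\lambda)^2$ of the Poisson process on $\{|v|\le R|\xi|\}$ with intensity
\[
\sum_{j\in J}\frac{a_j}{\lambda\sqrt{2\pi}}\,e^{-a_j^2v^2/(2\lambda^2)}\,dv\otimes\mathcal N(0,\Id)(d\xi).
\]
By dominated convergence, this intensity tends in total variation to that of $\Pi_\theta$ on the same set.
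\end{proof}

\end{document}
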